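\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Dynamic bisectors on planar grids,\\ and exact distances in deterministic $\tilde O(\sqrt n)$ time per operation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to maintain the bisectors of a family of additively weighted Voronoi diagrams while the arc lengths of the underlying graph change. The graph is a grid with $n$ vertices and $k$ rows, whose arcs lead right, up or down and have arbitrary non-negative real lengths. Inserting, deleting or reweighting an arc takes $\tilde O(k)$ amortized time.\footnote{Factors polylogarithmic in $n$ are suppressed by $\tilde O$.}

For square grids this gives a deterministic, online, fully dynamic exact distance oracle with $\tilde O(n)$ preprocessing and $\tilde O(\sqrt n)$ time per update and query. The exponent $1/2$ is optimal under the online matrix-vector conjecture. To our knowledge, the best previous bound was the $\tilde O(n^{2/3})$ of Fakcharoenphol and Rao (FOCS'01), even for alignment graphs. The bound $\tilde O(\sqrt n)$ was known when the updates are given in advance or never increase a length. We do not obtain the same bound for general planar graphs, where the question remains open.
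\end{abstract}

\section{Introduction}

A dynamic distance oracle stores a weighted digraph, accepts changes to its arcs, and reports the current distance between any two vertices.

For \emph{static} planar graphs, the last decade brought rapid progress, driven by Voronoi diagrams. Cabello~\cite{Cabello} used them to compute the diameter in subquadratic time. Gawrychowski, Kaplan, Mozes, Sharir and Weimann~\cite{GKMSW} gave a deterministic construction from precomputed bisectors and reached $\tilde O(n^{5/3})$, and Zheng and Prigan~\cite{ZP} recently reached $\tilde O(n^{3/2})$. The same tools yield exact distance oracles that are almost optimal in space, query time and construction time~\cite{CGL,MP}.

The \emph{dynamic} problem has not benefited from these tools. Fakcharoenphol and Rao~\cite{FR} achieved $\tilde O(n^{2/3})$ time per update and query in 2001, and the later improvements~\cite{Klein,KMNS} concern logarithmic factors and generality. Abboud and Dahlgaard~\cite{AD} proved a conditional lower bound of $n^{1/2-o(1)}$, using weighted grids. Das, Probst Gutenberg and Wulff-Nilsen~\cite{DGW} matched it in two restricted models: the offline model, where the updates are known beforehand, and the incremental model, where lengths only decrease. We know of no published online, fully dynamic bound polynomially below $n^{2/3}$, even for the grids of the lower bound.

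\medskip\noindent
{\bf The obstacle.}
These oracles store the distances among the $k$ boundary vertices of each piece of the graph. After an update, the structure of~\cite{FR} recomputes this matrix in $\tilde O(k^2)$ time. To reach $\sqrt n$, one would like to spend $\tilde O(k)$.

A decrease is easy, because the new matrix is the minimum of the old one and of the distances through one arc. An increase is not. If all shortest paths use the arc $e$, then the old matrix is described by $2k$ numbers, and deleting $e$ may expose $\Theta(k^2)$ unrelated ones. An adversary can insert and delete $e$ repeatedly. Even when little is exposed, it is not clear how to certify quickly that nothing was missed.

\medskip\noindent
{\bf Our result.}
A \emph{forward grid} is a digraph on the integer points of a rectangle in which every arc joins two neighboring points and leads right, up or down. Any subset of these arcs may be present.

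\begin{theorem}\label{thm:main}
Let $G$ be a forward grid with $n$ vertices, $k$ rows, and non-negative real arc lengths. There is a deterministic data structure, built in $\tilde O(n)$ time and using $\tilde O(n)$ space, with the following guarantees.
\begin{enumerate}
\item[(i)] Any online sequence of $t$ arc insertions, deletions and length changes takes $\tilde O(n+tk)$ time.
\item[(ii)] The distance between any two vertices is reported in $\tilde O(k)$ time.
\item[(iii)] The distance from a vertex of the first column to a vertex of the last column is reported in $\tilde O(1)$ time.
\end{enumerate}
\end{theorem}

For $k=O(\sqrt n)$, all operations take $\tilde O(\sqrt n)$ amortized time, and this cannot be improved by a polynomial factor unless the online matrix-vector conjecture fails (Theorem~\ref{thm:lower}). The result covers the weighted alignment graphs of sequence comparison. It also extends to all planar digraphs drawn from left to right with width $k$ (Section~\ref{sec:ext}).

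Theorem~\ref{thm:main} falls short of the general planar problem. Our proof requires that a path cross each separator only once. With arcs leading left this fails, and we do not know how to retain the $\tilde O(k)$ update time.

\subsection{The distance oracle}\label{sec:oracle}

By padding, assume that the rows are $0,\dots,k$ from top to bottom and the columns are $0,\dots,L$, where $k,L\ge2$ are powers of two and $n=\Theta(kL)$. We add at least one column, and continue every original row to column $L$ by arcs of length zero.

\emph{Slice} $x$ consists of the vertical arcs of column $x$ and the right arcs leaving that column. The \emph{blocks} are the nodes of a complete binary tree whose leaves are the $L$ slices. For a range $Q$ of slices $a,\dots,b-1$, let $D_Q[i,j]$ be the distance from $(a,i)$ to $(b,j)$ using the arcs of $Q$. If a block $Q$ has children $Q_1,Q_2$, then
\begin{equation}\label{eq:prod}
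D_Q[i,j]=\min_m\ \bigl(D_{Q_1}[i,m]+D_{Q_2}[m,j]\bigr).
\end{equation}

The rest of the paper shows how to provide $\tilde O(1)$-time access to every entry of every block matrix, within the bounds of (i). Item (iii) is then one access to the root block.

For (ii), let the query be from $(a,i)$ to $(b,j)$, with $a\le b<L$. Cover the slices $a,\dots,b$ by $O(\log L)$ blocks. Their matrices are Monge, so a vector can be multiplied by each of them, in the $(\min,+)$ sense, with $O(k)$ accesses~\cite{SMAWK}. This gives the distance from $(a,i)$ to the head of the right arc leaving $(b,j)$, through that arc. We subtract the length of the arc. (Absent arcs are given a symbolic finite length in Section~\ref{sec:prelim}.)

\subsection{A high-level description of the data structure}

For a fixed source $i$, equation~\eqref{eq:prod} describes an additively weighted Voronoi diagram. Its sites are the vertices $m$ of the middle column, with weights $D_{Q_1}[i,m]$. As in the construction of~\cite{GKMSW}, we split the sites recursively into halves. For each interval $M$ of sites we keep the position $\theta_M(i)$ at which the bisector of its two halves meets the last column. These bisectors also account for sites whose cells are currently empty, which is the information that a deletion needs.

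\medskip\noindent
{\bf A deletion destroys little.}
Each $\theta_M$ is monotone, and so is the difference between two rows of $D_Q$. We store these functions in binary trees, pruned wherever the function is constant. Where all relevant paths pass through one arc $e$, the functions are constant, apart from a few exceptions. Where no path uses $e$, its deletion changes nothing. The border between these two cases is a pair of staircases, which meet only $\tilde O(k)$ tree nodes. Hence a deletion may create many nodes, but it destroys only $\tilde O(k)$.

\medskip\noindent
{\bf Insertions.}
We keep $O(\log n)$ versions of the graph, each omitting the most recently updated arcs. Version $\ell$ is rebuilt every $2^\ell$ updates and undergoes only deletions in between. It differs from version $\ell+1$ in at most $2^\ell$ \emph{marked} arcs. We prune its trees also where no path uses a marked arc, and refer there to version $\ell+1$.

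By the same staircase argument, only $\tilde O(k2^\ell)$ nodes remain. A structure of this size that loses $\tilde O(k)$ nodes per step gains only $\tilde O(k2^\ell)$ nodes in $2^\ell$ steps.

\medskip\noindent
{\bf Recognizing where to prune.}
We must decide, for a whole rectangle of source--target pairs, that none of their paths uses a marked arc. We place two \emph{pins} next to each marked arc, and count the pins lying above each path. This count is monotone in both endpoints, so it suffices to compare two corners of the rectangle.

\subsection{Discussion of the relation to earlier work}

Composing boundary distance matrices of grids goes back to Apostolico, Atallah, Larmore and McFaddin~\cite{AALM}. Recursing on the middle index of a Monge product, with a staircase separating the two halves, is the method of Tiskin~\cite{Tiskin} and of Gawrychowski, Gorbachev and Kociumaka~\cite{GGK}. A related tree of envelopes appears in~\cite{KMNS}. Lemma~\ref{lem:core} is the pivot bound of multiple-source shortest paths~\cite{Klein}, specialized to grids.

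Charging the objects created by deletions against those destroyed is the idea of Demetrescu and Italiano~\cite{DI} for general graphs. Organizing the graph into decremental levels by age follows Thorup~\cite{Thorup}. Our contribution is a representation in which a deletion destroys only $\tilde O(k)$ objects, and which can be shared among the levels and repaired in output-sensitive time.

Dynamic string alignment~\cite{CKM} and dynamic time warping~\cite{DTW} concern a different operation, which changes an entire row or column of the grid. With large weights, the known update time there is $\tilde O(k^{3/2})$ on a $k\times k$ grid.

\section{Preliminaries}\label{sec:prelim}

{\bf Lengths.}
We take lengths in the lexicographically ordered group $\mathbb Z\times\mathbb R\times\mathbb Z$. A present arc of length $w$ gets $(0,w,z)$ and an absent arc gets $(1,0,z)$. Here $z=y$ for a right arc in row $y$, and $z=0$ for a vertical arc. Thus all arcs formally exist, and deleting an arc raises its length. A distance is reported as $\infty$ if its first coordinate is positive, and as its second coordinate otherwise.

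\medskip\noindent
{\bf Routes.}
A \emph{route} of the range $Q$ of slices $a,\dots,b-1$ is a sequence of rows $y=(y_a,\dots,y_b)$. It stands for the path that, for each $x$, walks in column $x$ from row $y_x$ straight to row $y_{x+1}$ and then steps right. Every simple path from $(a,y_a)$ to $(b,y_b)$ in $Q$ has this form.

The route uses the right arc leaving $(x,t)$ iff $y_{x+1}=t$. It uses the down arc from $(x,t)$ to $(x,t+1)$ iff $y_x\le t<y_{x+1}$, and the reverse arc iff $y_{x+1}\le t<y_x$. Each of these indicators is submodular, and lengths are non-negative. Writing $|y|$ for the length of $y$, and $\wedge,\vee$ for the pointwise minimum and maximum, we get
\begin{equation}\label{eq:sub}
|y\wedge z|+|y\vee z|\le|y|+|z|.
\end{equation}

\begin{lemma}\label{lem:mono}
There is a unique shortest route $\pi_Q(i,j)$ from row $i$ to row $j$. If $i\le i'$ and $j\le j'$, then $\pi_Q(i,j)\le\pi_Q(i',j')$ pointwise. Both statements remain true if one interior coordinate of the routes is restricted to a fixed interval. Moreover, for $i\le i'$ and $j\le j'$,
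\begin{equation}\label{eq:monge}
D_Q[i,j]+D_Q[i',j']\le D_Q[i,j']+D_Q[i',j].
\end{equation}
If equality holds, then $\pi_Q(i,j)$ and $\pi_Q(i',j')$ are the pointwise minimum and maximum of $\pi_Q(i,j')$ and $\pi_Q(i',j)$.
\end{lemma}
\begin{proof}
The restriction to an interval is preserved by $\wedge$ and $\vee$. If $y\ne z$ were both shortest, then by~\eqref{eq:sub} so would be $y\wedge z$ and $y\vee z$. But the lengths of these two routes differ in the third coordinate.

Applying~\eqref{eq:sub} to $y=\pi_Q(i,j)$ and $z=\pi_Q(i',j')$ shows that $y\wedge z$ is a shortest route from $i$ to $j$, so $y\le z$. Applying it to $\pi_Q(i,j')$ and $\pi_Q(i',j)$ gives the last two claims.
\end{proof}

\noindent
{\bf Intervals and rectangles.}
An interval $[p,q]$ of rows is \emph{proper} if $p<q$. Two proper intervals are \emph{non-overlapping} if they share at most an endpoint. The \emph{dyadic} intervals are $[2^rs,2^r(s+1)]\subseteq[0,k]$, for integers $r,s\ge0$. The two halves of a dyadic interval share its midpoint.

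A \emph{rectangle} of $Q$ is a product $I\times J=[i_1,i_2]\times[j_1,j_2]$. Its routes are the routes $\pi_Q(i,j)$ with $(i,j)\in I\times J$. It is \emph{flat} if $D_Q[i,j]$ has the form $\alpha_i+\beta_j$ on it.

The slack of~\eqref{eq:monge} at the corners of a rectangle is the sum of the slacks of its unit squares. Hence a rectangle is flat iff its corners satisfy~\eqref{eq:monge} with equality, and iff all its unit squares are flat. If all routes of a rectangle share an arc, then it is flat, since each distance splits at the tail of that arc.

\medskip\noindent
{\bf Pins.}
A \emph{pin} is a pair $(x,t)$, and a route passes \emph{below} it if $y_x>t$. We assign two pins to each arc. The right arc leaving $(x,t)$ gets $(x+1,t-1)$ and $(x+1,t)$. A vertical arc between $(x,t)$ and $(x,t+1)$ gets $(x,t)$ and $(x+1,t)$. Whether a route uses an arc is determined by the sides on which it passes the two pins of the arc.

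Let $e$ be an arc of $Q$. A pin of $e$ \emph{splits} the rectangle $I\times J$ of $Q$ if $\pi_Q(i_2,j_2)$ passes below it and $\pi_Q(i_1,j_1)$ does not. By Lemma~\ref{lem:mono}, if a pin does not split a rectangle, then all routes of the rectangle pass it on the same side. Consequently:

\begin{lemma}\label{lem:all}
If neither pin of $e$ splits a rectangle, then either no route of the rectangle uses $e$, or all of them do and the rectangle is flat.
\end{lemma}

\section{The structure of the bisectors}\label{sec:structure}

We begin with two counting lemmas.

\begin{lemma}\label{lem:split}
Consider a family of rectangles $I\times J$ of $Q$, with all intervals proper. Suppose that the distinct intervals $I$ are non-overlapping, and that for each $I$ the intervals $J$ paired with it are non-overlapping. Then a pin splits at most $2k+1$ of the rectangles. The same holds with the two factors exchanged.
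\end{lemma}
\begin{proof}
Let $\sigma(i)$ be the least $j$ for which $\pi_Q(i,j)$ passes below the pin, or $k+1$ if there is none. By Lemma~\ref{lem:mono}, $\sigma$ is non-increasing. The rectangle $[i_1,i_2]\times[j_1,j_2]$ is split iff $j_1<\sigma(i_1)$ and $j_2\ge\sigma(i_2)$.

Fix $I$. At most one of its split rectangles has $j_1<\sigma(i_2)$. The others have distinct values of $j_1$ with $\sigma(i_2)\le j_1<\sigma(i_1)$. So there are at most $1+\sigma(i_1)-\sigma(i_2)$ of them, and this sums over all $I$ to at most $k+(k+1)$. The exchanged statement is symmetric.
\end{proof}

\begin{lemma}\label{lem:core}
A block with $s$ slices has $O(ks)$ unit squares that are not flat.
\end{lemma}
\begin{proof}
Let the slices be $a,\dots,b-1$. For a vertex $v=(x,t)$ with $a\le x<b$, the shortest path from $(a,i)$ to $v$ is the shortest route from $(a,i)$ to $(x+1,t)$ without its last arc. Let $d_i(v)$ be its length. It enters $v$ from above, from the left, or from below, according to whether this route has $y_x<t$, $y_x=t$, or $y_x>t$. (For $x=a$, the middle case means that $v$ is the source.) By Lemma~\ref{lem:mono}, the case changes at most twice as $i$ increases.

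Let $c_i$ be the number of vertices whose case differs between $i$ and $i+1$. Then $\sum_ic_i\le2s(k+1)$. At every other vertex, $d_{i+1}-d_i$ has the same value as at its predecessor, which is common to the two sources. Following predecessors, we see that $d_{i+1}-d_i$ takes at most $c_i$ values.

Hence $j\mapsto D_Q[i+1,j]-D_Q[i,j]$ takes at most $c_i$ values. This function is monotone by~\eqref{eq:monge}, and it changes exactly at the non-flat unit squares in rows $i,i+1$. So there are fewer than $c_i$ such squares.
\end{proof}

\noindent
{\bf Two families of monotone functions.}
Fix a block $Q$ with children $Q_1,Q_2$, and write $A=D_{Q_1}$ and $B=D_{Q_2}$. For each dyadic $I=[i_1,i_2]$, define the \emph{difference function}
\[
\phi_I(j)=D_Q[i_2,j]-D_Q[i_1,j].
\]
It is non-increasing by~\eqref{eq:monge}.

For each dyadic $M$, let $m_M(i,j)$ be the $m\in M$ minimizing $A[i,m]+B[m,j]$. By Lemma~\ref{lem:mono} it is unique, and non-decreasing in $i$ and in $j$. If $M$ has length at least two and midpoint $\mu$, define the \emph{bisector function}
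\[
\theta_M(i)=\min\{j: m_M(i,j)>\mu\},
\]
with $\theta_M(i)=k+1$ if the set is empty. It is also non-increasing.

A \emph{node} of $Q$ is one of these $O(k)$ functions together with a dyadic interval of its argument. Its \emph{children} are obtained by halving that interval. A node is \emph{constant} if its function has equal values at the two endpoints, and hence throughout the interval. The \emph{footprint} of a node consists of one or two rectangles:
\begin{itemize}
\item for $(\phi_I,J)$, the rectangle $I\times J$ of $Q$;
\item for $(\theta_M,I)$ with $I=[i_1,i_2]$, the rectangle $I\times M$ of $Q_1$ and the rectangle $M\times J$ of $Q_2$, where $J=[\theta_M(i_2)-1,\ \theta_M(i_1)]\cap[0,k]$.
\end{itemize}
The footprint of a child is contained in that of its parent. A node $(\theta_M,I)$ is \emph{exceptional} if $\theta_M(i_1)=k+1$ and $\theta_M(i_2)=0$. For each $M$ and each length of $I$ there is at most one such node, so a block has $O(k\log k)$ of them.

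\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[(a)] If a second assignment of lengths gives the same matrix entries on the footprint of a node, then it gives the same function on the interval of the node.
\item[(b)] If a node is not constant, then the first rectangle of its footprint is not flat. If it is also not exceptional, then no rectangle of its footprint is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims are immediate for $(\phi_I,J)$. Consider $(\theta_M,I)$ and $i\in I$. By monotonicity in $j$, the value $\theta=\theta_M(i)$ is certified by the inequalities $m_M(i,\theta-1)\le\mu$ and $m_M(i,\theta)>\mu$, omitting one whose argument is outside $[0,k]$. The arguments that remain lie in $J$, so these inequalities depend only on entries in the footprint. This proves (a).

If $I\times M$ is flat, then $m_M(i,j)$ does not depend on $i\in I$, and the node is constant. If $M\times J$ is flat, then $m_M(i,j)$ does not depend on $j\in J$. The two inequalities cannot then both be present, so $\theta_M$ takes only the values $0$ and $k+1$ on $I$. The node is therefore constant or exceptional.
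\end{proof}

For an arc $e$ of $Q$, we say that $e$ \emph{splits} a node if a pin of $e$ splits the rectangle of its footprint whose block contains $e$. We say that $e$ \emph{touches} the node if it splits it, or if all routes of that rectangle use $e$. If $e$ does not touch a node, then by Lemma~\ref{lem:all} no route in its footprint uses $e$, and $e$ touches none of its descendants.

The following is the key property of the representation.

\begin{lemma}\label{lem:touch}
An arc touches $O(k\log^2k)$ non-constant nodes of a block.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:all} and~\ref{lem:local}(b), a touched non-constant node is exceptional or split. We count the nodes split by one pin, separately for each of the $O(\log^2k)$ choices of the lengths of the two dyadic intervals that define a node.

Lemma~\ref{lem:split} applies directly to the rectangles $I\times J$ of $Q$ and to the rectangles $I\times M$ of $Q_1$. For the rectangles $M\times J$ of $Q_2$, fix $M$ and list its non-constant nodes by increasing $I$. Their intervals $J$ are proper. The function $\theta_M$ drops by at least one across each of these nodes, so the intervals $J$ of two nodes that are not consecutive in the list are non-overlapping. We apply Lemma~\ref{lem:split} once to the odd positions of all lists and once to the even positions.
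\end{proof}

\section{Representing the distance matrices}\label{sec:rep}

{\bf Levels.}
Let $h=\log_2L$, and suppose that $t$ updates have been made. For $0\le\ell\le h$, let $\tau_\ell$ be the largest multiple of $2^\ell$ that is at most $t$. In the length assignment $w_\ell$, every arc updated after time $\tau_\ell$ is absent, and all other arcs have their current lengths. Then $w_0$ is the current assignment, and $w_0\le w_1\le\dots\le w_h$.

For $\ell<h$, an arc is \emph{marked} at level $\ell$ if it was updated at a time in $(\tau_{\ell+1},\tau_\ell]$. There are at most $2^\ell$ marked arcs, and $w_\ell$ agrees with $w_{\ell+1}$ on all other arcs.

A \emph{phase} of level $\ell$ is a period during which $\tau_\ell$ is fixed. Within a phase the marked set does not change, and an update affects $w_\ell$ only by making one arc absent.

At level $\ell<h$, a block is \emph{active} if it contains a marked arc. At level $h$, all blocks are active. An inactive block has the same matrix and the same functions as at level $\ell+1$, and we store no trees for it.

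\medskip\noindent
{\bf Pin counts.}
For $\ell<h$, let $W_Q[i,j]$ be the number of pins of marked arcs of $Q$, with multiplicity, below which $\pi_Q(i,j)$ passes. It is zero for inactive blocks. By Lemma~\ref{lem:mono}, a rectangle is split by one of these pins iff $W_Q[i_1,j_1]\ne W_Q[i_2,j_2]$. For $m=m_{[0,k]}(i,j)$ we have
\begin{equation}\label{eq:add}
D_Q[i,j]=A[i,m]+B[m,j],\qquad W_Q[i,j]=W_{Q_1}[i,m]+W_{Q_2}[m,j].
\end{equation}
Let $\omega_I(j)=W_Q[i_2,j]-W_Q[i_1,j]$ be the counterpart of $\phi_I$.

\medskip\noindent
{\bf Open nodes.}
At level $h$, a node is \emph{open} if it is not constant. At level $\ell<h$, a node of an active block is \emph{open} if it is not constant, and it is exceptional or split by a marked arc. The parent of an open node is open.

For each function of each active block with more than one slice, we store the node with interval $[0,k]$ and the children of all open nodes. A stored node records whether it is open, and the values of its function at its two endpoints. For a difference function it records the values of $\omega_I$ as well. We also store row $0$ of $D_Q$ and of $W_Q$.

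For a single slice, an entry of $D_Q$ is a range sum of vertical arc lengths plus one right arc. We keep these lengths in segment trees, one set per level. An entry of $W_Q$ is obtained by rank queries in the sorted pins of the marked arcs of the slice.

\begin{lemma}\label{lem:size}
Every level has $\tilde O(n)$ open nodes. Level $\ell$ has $\tilde O(k2^\ell)$ open nodes.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:local}(b), the first rectangle of a non-constant node of $Q$ is a product of dyadic intervals that contains a non-flat unit square of $Q$ or of $Q_1$. A unit square lies in $O(\log^2k)$ such products. Summing the bound of Lemma~\ref{lem:core} over all blocks gives the first claim. It also gives the second claim for $\ell=h$.

For $\ell<h$, each marked arc lies in $O(\log L)$ blocks. By Lemma~\ref{lem:touch}, it splits $O(k\log^2k)$ non-constant nodes in each of them. Each of the $O(2^\ell\log L)$ active blocks also has $O(k\log k)$ exceptional nodes.
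\end{proof}

\begin{lemma}\label{lem:delegate}
If a node of an active block at level $\ell<h$ is neither constant nor open, then on its interval its function agrees with the same function at level $\ell+1$.
\end{lemma}
\begin{proof}
The node is not exceptional, so no rectangle of its footprint is flat. No marked arc splits it. By Lemma~\ref{lem:all}, no route in the footprint uses a marked arc. These routes therefore have the same lengths under $w_{\ell+1}$, and they remain shortest because $w_{\ell+1}\ge w_\ell$. Apply Lemma~\ref{lem:local}(a).
\end{proof}

\begin{lemma}\label{lem:access}
Given levels $\ell,\dots,h$, any value of $\theta_M$, $\phi_I$, $m_M$, $D_Q$ or $W_Q$ at level $\ell$ can be retrieved in $\tilde O(1)$ time.
\end{lemma}
\begin{proof}
To evaluate a function, descend its tree toward the argument. If the argument is an endpoint of the current node, or the node is constant, return the stored value. If we reach a node that is neither constant nor open, or if the block is inactive, restart at the next level. This is correct by Lemma~\ref{lem:delegate}, and takes $O(h\log k)$ steps in total.

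The value $\omega_I(j)$ is found in the tree of $\phi_I$ without changing levels. On a non-constant node that is not open it is zero, since $W_Q$ is constant on the footprint. On a constant node $(\phi_I,[j_1,j_2])$ it equals $\omega_I(j_1)$. Indeed, \eqref{eq:monge} is tight for $I\times[j_1,j]$. So by Lemma~\ref{lem:mono}, the routes at one pair of opposite corners are the minimum and maximum of the routes at the other pair. The two pairs thus have the same total pin count.

To get $D_Q[i,j]$ or $W_Q[i,j]$, cover $[0,i]$ by $O(\log k)$ non-overlapping dyadic intervals, and add their differences to the entry in row $0$. To get $m_M(i,j)$, move to the first half of $M$ if $j<\theta_M(i)$, and to the second half otherwise. Repeat until two sites remain, and compare them directly.
\end{proof}

\noindent
{\bf The order of computation.}
We always process the levels from $h$ down to $0$, and the blocks of a level bottom-up. Within a block we process first the bisector functions, by increasing length of $M$, and then row $0$ and the difference functions.

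\begin{lemma}\label{lem:node}
If everything earlier in this order is up to date, then the record of any one node, or any entry of row $0$, can be computed in $\tilde O(1)$ time.
\end{lemma}
\begin{proof}
The site $m_M(i,j)$ is the better of the sites returned for the two halves of $M$, whose bisector functions are up to date. Hence $\theta_M(i)$ can be found by binary search on $j$. Once all bisector functions are ready, \eqref{eq:add} gives any entry of $D_Q$ and $W_Q$, and so any value of $\phi_I$ and $\omega_I$. The endpoint values determine the footprint, and whether the node is constant or exceptional. The pin counts at the corners of the footprint determine whether a marked arc splits it.
\end{proof}

\section{Handling an update}\label{sec:update}

Suppose that update number $t$ changes the arc $e$. Each level $\ell$ with $2^\ell\mid t$ starts a new phase and is rebuilt. At each remaining level, $e$ becomes absent and the trees are repaired.

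\subsection{Rebuilding a level}

We reset, in the segment trees of the level, the at most $2^\ell$ arcs updated since its previous rebuilding. We then list the marked arcs and the active blocks, and grow every tree from its root using Lemma~\ref{lem:node}. There are $\tilde O(2^\ell)$ active blocks, each with $O(k)$ roots. By Lemma~\ref{lem:size}, rebuilding takes $\tilde O(k2^\ell)$ time, including the disposal of the old trees.

\subsection{Deleting an arc from a level}

{\bf Locating the pins of $e$.}
Before modifying any level, we compute the function $\sigma$ from the proof of Lemma~\ref{lem:split}. We do so for both pins of $e$, at every level, and for every block containing $e$.

To find on which side of these pins $\pi_Q(i,j)$ passes, compute $m_{[0,k]}(i,j)$ and continue in the child block containing $e$, down to a single slice. This takes $\tilde O(1)$ time, so binary searching in each row gives $\sigma$ in $\tilde O(k)$ time. From these functions and the old record of a stored node, we can tell in constant time whether $e$ touches the node. Throughout this section, ``touches'' refers to the lengths before the update.

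\medskip\noindent
{\bf Repairing the trees.}
We make $e$ absent in the segment trees of the level, and process the active blocks containing $e$ in the order of Section~\ref{sec:rep}. Row $0$ is recomputed in full. On the root of each tree we call the following procedure.

\medskip\noindent
{\sc Refresh}$(\nu)$
\begin{enumerate}
\item If $\nu$ is stored and $e$ does not touch it, return.
\item Compute and store the record of $\nu$, using Lemma~\ref{lem:node}.
\item If $\nu$ is open, call {\sc Refresh} on its children, if it has any. Otherwise discard all its stored descendants.
\end{enumerate}

\begin{lemma}\label{lem:refresh}
The procedure produces the representation of the level for the new lengths. Only $\tilde O(k)$ nodes of the level cease to be open. If $g$ nodes become open, the time is $\tilde O(k+g)$.
\end{lemma}
\begin{proof}
Suppose that $e$ does not touch $\nu$. No route in the footprint of $\nu$ uses $e$, and only the length of $e$ was raised, so all these routes remain shortest. Their lengths and pin counts do not change. By Lemma~\ref{lem:local}(a), the function does not change on the interval of $\nu$, and so neither does the footprint. Thus $\nu$ and all its descendants keep their records, and Step 1 is correct. Steps 2 and 3 follow the definition of the representation. Blocks not containing $e$ are unaffected. Lemma~\ref{lem:delegate} holds for the new lengths, so the references to the next level are valid as soon as that level has been updated.

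The same argument shows that a node that ceases to be open is touched by $e$. It was non-constant, and only $O(\log L)$ blocks contain $e$. By Lemma~\ref{lem:touch}, there are $\tilde O(k)$ such nodes. Every discarded node is a child of one of them.

There are $O(k\log L)$ calls on roots. Every other call is made from a node that is open after the update and did not return in Step 1. Either that node has just become open, or it was open before, and hence stored, non-constant and touched. There are $g$ nodes of the first kind and $\tilde O(k)$ of the second.
\end{proof}

\subsection{Running time}

Consider a phase of level $\ell$, which contains fewer than $2^\ell$ deletions. The number of times that a node becomes open during the phase is at most the number of open nodes at its end, plus the number of times that a node ceases to be open. By Lemmas~\ref{lem:size} and~\ref{lem:refresh}, both terms are $\tilde O(k2^\ell)$. Hence the whole phase, with the rebuilding that starts it, takes $\tilde O(k2^\ell)$ time.

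A sequence of $t$ updates meets at most $1+t/2^\ell$ phases of level $\ell$. Summing over the $h+1$ levels gives $\tilde O(kL+tk)=\tilde O(n+tk)$.

Initially no arc is marked, so only the trees of level $h$ must be built, and this takes $\tilde O(n)$ time. The space bound follows from Lemma~\ref{lem:size}. By Lemma~\ref{lem:access}, level $0$ provides the access required in Section~\ref{sec:oracle}. This completes the proof of Theorem~\ref{thm:main}.

\section{Extensions and optimality}\label{sec:ext}

{\bf Alignment graphs.}
An alignment graph is a grid with right, down and diagonal arcs. It becomes a forward grid when the resolution is doubled. Subdivide each right arc, putting its length on the second half, and each down arc, putting its length on the first half. The other halves get length zero. Replace the diagonal of a cell by a down arc and a right arc that lead from the midpoint of its top side to the midpoint of its right side. These two arcs together carry the length of the diagonal. Distances are preserved, so Theorem~\ref{thm:main} applies. We may transpose the graph first, so the bound is $\tilde O(\sqrt n)$ for every aspect ratio.

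\medskip\noindent
{\bf Left-to-right drawings.}
The update time in Theorem~\ref{thm:main} depends only polylogarithmically on the number of columns. This gives the following.

\begin{corollary}
Let an $n$-vertex simple digraph be given with a plane drawing in which every arc runs strictly from left to right, and every vertical line meets at most $k$ arcs. Its exact distances can be maintained under arbitrary non-negative length changes with $\tilde O(nk^2)$ preprocessing, $\tilde O(k)$ amortized update time, and $\tilde O(k)$ query time.
\end{corollary}
\begin{proof}
Sweep the drawing from left to right, one vertex at a time. Represent the arcs crossing the sweep line, in their vertical order, by disjoint paths in a forward grid with $O(k)$ rows.

At a vertex $v$, the incoming arcs are consecutive. Use one column of up arcs to merge their paths at a grid point, which represents $v$. (If $v$ has no incoming arcs, use a free grid point at the proper place in the vertical order.) In a later column, use down arcs to branch from that point into the paths of the outgoing arcs. Before and between these steps, shift the other paths to make room, one path per column.

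Each vertex takes $O(k)$ columns. The length of each original arc is placed on a right arc used only by its own path, and all other arcs used have length zero. Distances are preserved, and the grid has $O(nk^2)$ vertices.
\end{proof}

\noindent
{\bf The lower bound.}
The online matrix-vector (OMv) conjecture~\cite{HKNS} concerns a Boolean $k\times k$ matrix $X$ and $k$ Boolean vectors $v$ arriving one at a time. It asserts that, for every $\varepsilon>0$, the products $Xv$ cannot be output online in total time $O(k^{3-\varepsilon})$. As shown in~\cite{HKNS}, allowing polynomial preprocessing of $X$ gives an equivalent conjecture. The following is the mirrored-grid reduction of Abboud and Dahlgaard~\cite{AD}, adapted to show that it stays within our class.

\begin{theorem}\label{thm:lower}
Assume the OMv conjecture, and let $\varepsilon>0$. No exact distance oracle for forward grids with $O(\sqrt n)$ rows has polynomial preprocessing and $O(n^{1/2-\varepsilon})$ amortized time for both updates and queries.
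\end{theorem}
\begin{proof}
Take rows $1,\dots,k$ and columns $1,\dots,2k$, with right and down arcs only. For $x\le k$, the down arcs in columns $x$ and $2k+1-x$ have length $2x$. Put $\mu_{x,y}=1-X_{x,y}$ for $x\le k$, and $\mu_{k+1,y}=v_y-1$. For $x\le k$, the right arc leaving $(x,y)$ has length $1+\mu_{x,y}-\mu_{x+1,y}\ge0$. All other right arcs have length zero. Changing $v$ takes at most $k$ updates.

Query the distance from $(x,1)$ to $(2k+1-x,k)$, and let $\beta=2x(k-1)+(k+1-x)$. A path that descends only in its first and last columns, and crosses in row $y$, has length
\[
\beta+(1-X_{x,y})+(1-v_y).
\]
A path that descends in $q\ge1$ other columns pays at least $2q$ more for its down arcs. The lengths of its right arcs telescope, except at these $q$ columns, where each change of row saves at most one. Its length is therefore at least $\beta+q$.

Hence the distance equals $\beta$ iff $(Xv)_x=1$. All $k$ products are obtained with $O(k^2)$ operations on a grid with $n=2k^2$ vertices, which would take $O(k^{3-2\varepsilon})$ time.
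\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} A.~Abboud and S.~Dahlgaard. Popular conjectures as a barrier for dynamic planar graph algorithms. In \emph{FOCS}, 2016.
\bibitem{SMAWK} A.~Aggarwal, M.~Klawe, S.~Moran, P.~Shor, and R.~Wilber. Geometric applications of a matrix-searching algorithm. \emph{Algorithmica}, 2, 1987.
\bibitem{AALM} A.~Apostolico, M.~Atallah, L.~Larmore, and S.~McFaddin. Efficient parallel algorithms for string editing and related problems. \emph{SIAM J. Comput.}, 19(5), 1990.
\bibitem{DTW} K.~Bringmann, N.~Fischer, I.~van der Hoog, E.~Kipouridis, T.~Kociumaka, and E.~Rotenberg. Dynamic dynamic time warping. In \emph{SODA}, 2024.
\bibitem{Cabello} S.~Cabello. Subquadratic algorithms for the diameter and the sum of pairwise distances in planar graphs. \emph{ACM Trans. Algorithms}, 15(2), 2019.
\bibitem{CGL} P.~Charalampopoulos, P.~Gawrychowski, Y.~Long, S.~Mozes, S.~Pettie, O.~Weimann, and C.~Wulff-Nilsen. Almost optimal exact distance oracles for planar graphs. \emph{J. ACM}, 70(2), 2023.
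\bibitem{CKM} P.~Charalampopoulos, T.~Kociumaka, and S.~Mozes. Dynamic string alignment. In \emph{CPM}, 2020.
\bibitem{DGW} D.~Das, M.~Probst Gutenberg, and C.~Wulff-Nilsen. A near-optimal offline algorithm for dynamic all-pairs shortest paths in planar digraphs. In \emph{SODA}, 2022. arXiv:2606.01809.
\bibitem{DI} C.~Demetrescu and G.~F. Italiano. A new approach to dynamic all pairs shortest paths. \emph{J. ACM}, 51(6), 2004.
\bibitem{FR} J.~Fakcharoenphol and S.~Rao. Planar graphs, negative weight edges, shortest paths, and near linear time. \emph{J. Comput. Syst. Sci.}, 72(5), 2006.
\bibitem{GGK} P.~Gawrychowski, E.~Gorbachev, and T.~Kociumaka. Core-sparse Monge matrix multiplication: Improved algorithm and applications. In \emph{ESA}, 2025.
\bibitem{GKMSW} P.~Gawrychowski, H.~Kaplan, S.~Mozes, M.~Sharir, and O.~Weimann. Voronoi diagrams on planar graphs, and computing the diameter in deterministic $\tilde O(n^{5/3})$ time. \emph{SIAM J. Comput.}, 50(2), 2021.
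\bibitem{HKNS} M.~Henzinger, S.~Krinninger, D.~Nanongkai, and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. In \emph{STOC}, 2015.
\bibitem{KMNS} H.~Kaplan, S.~Mozes, Y.~Nussbaum, and M.~Sharir. Submatrix maximum queries in Monge matrices and partial Monge matrices, and their applications. \emph{ACM Trans. Algorithms}, 13(2), 2017.
\bibitem{Klein} P.~N. Klein. Multiple-source shortest paths in planar graphs. In \emph{SODA}, 2005.
\bibitem{MP} S.~Mozes and D.~Prigan. Distances in planar graphs are almost for free! arXiv:2603.26313, 2026.
\bibitem{Thorup} M.~Thorup. Fully-dynamic all-pairs shortest paths: Faster and allowing negative cycles. In \emph{SWAT}, 2004.
\bibitem{Tiskin} A.~Tiskin. Fast distance multiplication of unit-Monge matrices. \emph{Algorithmica}, 71(4), 2015.
\bibitem{ZP} D.~W. Zheng and D.~Prigan. Faster planar diameter using pseudoline envelopes. arXiv:2611.05019, 2026.
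\end{thebibliography}

\end{document}
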